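# A direct computation of the first homology group of a strong type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrowolski, Kim and Lee identified the first homology group of a strong type with an explicit abelian quotient of the Lascar group. Their proof rests on a classification of 2-chains. We give a short proof from the definitions. Its only two-dimensional construction is a single triangle, and the kernel is found by writing down the inverse isomorphism.

## 1. Introduction

Let $\mathcal M=\mathcal M^{\rm eq}$ be a monster model of an arbitrary complete theory $T$. Let $B=\operatorname{acl}(B)$ be small, and let $p\in S(B)$, possibly in infinitely many variables. Fix an independence relation $\perp^*$ satisfying the five basic axioms of [DKL], and let $H_1^*(p)$ be the resulting first homology group. The definitions are recalled in Section 2.

Let $\bar p$ be the type over $B$ of an enumeration of $\operatorname{acl}(Bb)$, where $b\models p$. Put $X=\bar p(\mathcal M)$. Let $G$ be the transitive group of permutations of $X$ induced by $\operatorname{Aut}(\mathcal M/B)$. Write $G'$ for its derived subgroup and $G_x$ for the stabiliser of $x$, and put
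$$K=\{g\in G:\ gx\in G'x\text{ for all }x\in X\}.$$

**Theorem** ([DKL, Theorem 4.4, with Theorem 2.7 and Fact 3.10]).

**(a)** There is an epimorphism $\psi:G\to H_1^*(p)$ with kernel $K$. Thus $H_1^*(p)\cong G/K$, whatever the choice of $\perp^*$.

**(b)** The map $\psi$ is canonical. It sends $g$ to the class of any 1-shell with an endpoint pair of the form $(x,gx)$.

**(c)** If $gx\equiv^L_B x$ for some $x\in X$, then $g\in K$. Hence $\psi$ induces epimorphisms onto $H_1^*(p)$ from the Lascar group $\operatorname{Gal}_L(T,B)$ and from each relativised Lascar group of $\bar p$.

### Previous work

The homology groups are due to Goodrick, Kim and Kolesnikov [GKK]. For rosy theories, Kim, Kim and Lee [KKL] proved that $H_1$ vanishes when $\bar p$ is a Lascar type, and Lee [L] constructed the epimorphism from the Lascar group. The proof of the full theorem in [DKL] uses:

1. the theorem of [GKK] that every homology class is represented by a 1-shell;
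2. constructions of 2-chains showing that the class of a shell depends only on its endpoints, and does so additively;
3. the normal form from [KKL] that reduces a 2-chain bounded by a shell to a "chain-walk", by crossing and renaming operations;
4. a translation of chain-walks into balanced sequences, and then into products of commutators;
5. for (c), a further construction of 2-chains from [KKL].

I know of no other proof. The sequel [DKKL] quotes the theorem together with the chain-walk criterion. Campion, Cousins and Ye [CCY] realise the Lascar group as a fundamental group, but leave its relation to the homology of types open.

### What is new

The contribution is the proof, which uses none of 1–5 and no other result about these homology groups. It has two ideas.

- We work with all 1-chains modulo boundaries, rather than with cycles. One triangle relation then gives an invariant additive function of pairs of points, and this yields $\psi$ and its surjectivity.
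- We label each edge by the class in $G/K$ of an automorphism taking its first end to its second. The labels cancel around every triangle. This gives the inverse map, so no 2-chain has to be analysed.

The passage from an invariant additive function to a homomorphism is the one in [L, DKL], and coning from an independent realisation is standard in the papers above. The guiding analogy is Armstrong's computation of the fundamental group of an orbit space [A], which we do not use.

The whole proof is in Section 3. Section 4 rederives the main consequences drawn in [DKL].

## 2. Definitions

The relation $\perp^*$ is an automorphism-invariant ternary relation on small sets with the following properties.

- *Finite character:* $A\perp^*_C D$ if and only if this holds for all finite subsets of $A$ and $D$.
- *Normality:* $A\perp^*_C D$ implies $A\perp^*_C\operatorname{acl}(CD)$.
- *Symmetry:* $A\perp^*_C D$ if and only if $D\perp^*_C A$.
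- *Transitivity:* for $C\subseteq D\subseteq E$, we have $A\perp^*_C E$ if and only if $A\perp^*_C D$ and $A\perp^*_D E$.
- *Extension:* for any $A$ and $C\subseteq D$, some $A'\equiv_C A$ satisfies $A'\perp^*_C D$.

A family is *independent* if each member is $\perp^*$-independent over $B$ from the union of the others. We use the following standard consequence of the axioms, for $x,y,z\in X$.

**(I)** If $(x,y)$ is independent and $z\perp^*_B xy$, then $(x,y,z)$ is independent.

Indeed, transitivity gives $z\perp^*_y xy$. Symmetry, normality and finite character give $x\perp^*_y yz$, and transitivity then gives $x\perp^*_B yz$. The same holds with $x$ and $y$ exchanged.

An *$n$-simplex* with support $s\subset\mathbb N$, where $|s|=n+1$, is a functor $f$ from the poset $\mathcal P(s)$ to the category of small sets containing $B$ and elementary maps over $B$, such that:

- $f(\emptyset)=B$;
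- each $f(\{i\})$ has the form $\operatorname{acl}(Bb)$ with $b\models p$, that is, it is enumerated by an element of $X$;
- for nonempty $t\subseteq s$, the images in $f(t)$ of the sets $f(\{i\})$, $i\in t$, are independent, and $f(t)$ is the algebraic closure of their union.

Let $C_n$ be the free abelian group on the $n$-simplices. For $s=\{s_0<\dots<s_n\}$ put
$$\partial f=\sum_k(-1)^k\,f|_{\mathcal P(s\setminus\{s_k\})}.$$
We call 0-simplices *vertices* and 1-simplices *edges*. An edge $e$ goes from its vertex $u$ of smaller support to its other vertex $v$, so that $\partial e=v-u$. Finally, put
$$Q=C_1/\partial C_2,\qquad H_1^*(p)=\ker(\partial:Q\to C_0).$$

## 3. Proof of the theorem

Fix $a\in X$. The abelian group $G/G'$ acts transitively on the set of $G'$-orbits, so an element that fixes one of these orbits fixes them all. Thus $K$ is normal and
$$K=G'G_x\quad\text{for every }x\in X.$$
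Write $G/K$ additively, with quotient map $\pi$. Since $G_a\le K$, the rule $\ell(ga)=\pi(g)$ defines a map $\ell:X\to G/K$, and
$$\ell(gx)=\pi(g)+\ell(x).\tag{1}$$

### Points and lifts

For each vertex $u$, with support $\{i_u\}$, fix an enumeration $\bar u\in X$ of $u(\{i_u\})$. A *point* is a pair $(u,x)$, where $u$ is a vertex and $x\in X$ is arbitrary. Put $g(u,x)=(u,gx)$ and $\ell(u,x)=\ell(x)$.

Let $f$ be a simplex with support $s$ and vertices $u_0,\dots,u_n$, in order. A tuple of points $((u_0,x_0),\dots,(u_n,x_n))$ *lifts* $f$ if some elementary map over $B$, defined on $f(s)$, sends the image of $\bar u_k$ in $f(s)$ to $x_k$ for every $k$. The lifts of $f$ form one $G$-orbit, and a lift of $f$ restricts to a lift of each face.

If $i_u<i_v$ and $(x,y)$ is independent, then $((u,x),(v,y))$ lifts an edge: take $\operatorname{acl}(xy)$ as its top set, with the maps $\bar u\mapsto x$ and $\bar v\mapsto y$.

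A point $\zeta=(w,z)$ is an *apex* for points $\alpha_k=(u_k,x_k)$, $1\le k\le n$, if $i_w$ exceeds every $i_{u_k}$ and $z\perp^*_B x_1\dots x_n$. Apexes exist by extension. An apex for a family is an apex for each subfamily, and each pair $(\alpha_k,\zeta)$ lifts an edge.

### Step 1. The triangle

*Let $\zeta$ be an apex for $\alpha,\beta$. If $(\alpha,\beta)$, $(\alpha,\zeta)$, $(\beta,\zeta)$ lift edges $e,e',e''$ respectively, then $e=e'-e''$ in $Q$.*

Write $\alpha=(u,x)$, $\beta=(v,y)$ and $\zeta=(w,z)$. Map the top sets of the three edges into $\operatorname{acl}(xyz)$ by the elementary maps that witness the lifts. The two resulting maps out of $u(\{i_u\})$ agree, since both send $\bar u$ to $x$. The same holds for $v$ and $w$. So the three edges extend to a functor with top set $\operatorname{acl}(xyz)$. By (I) this is a 2-simplex, and its boundary is $e''-e'+e$.

### Step 2. An additive function

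Two edges with a common lift $(\alpha,\beta)$ are equal in $Q$, because Step 1 applies to both with the same $e'$ and $e''$. Denote their class by $[\alpha,\beta]$. Then $[g\alpha,g\beta]=[\alpha,\beta]$, and Step 1 reads
$$[\alpha,\beta]=[\alpha,\zeta]-[\beta,\zeta].\tag{2}$$
The right side makes sense for *any* two points $\alpha,\beta$ with an apex $\zeta$. Define
$$d(\alpha,\beta)=[\alpha,\zeta]-[\beta,\zeta]\in Q.$$

This does not depend on $\zeta$. Given another apex $\zeta'$, choose an apex $\xi$ for $\alpha,\beta,\zeta,\zeta'$. By (2),
$$[\alpha,\zeta]=[\alpha,\xi]-[\zeta,\xi],\qquad[\beta,\zeta]=[\beta,\xi]-[\zeta,\xi].$$
Subtracting shows that $\zeta$ and $\xi$ give the same value. Likewise, so do $\zeta'$ and $\xi$.

By (2), $d(\alpha,\beta)=e$ whenever $(\alpha,\beta)$ lifts $e$. The definition, with a common apex in the first identity, also gives
$$d(\alpha,\beta)+d(\beta,\gamma)=d(\alpha,\gamma),\qquad d(g\alpha,g\beta)=d(\alpha,\beta),\qquad \partial d((u,x),(v,y))=v-u.\tag{3}$$

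### Step 3. The epimorphism

Put
$$\psi(g)=d(\alpha,g\alpha).$$
By (3), this lies in $H_1^*(p)$. It does not depend on the point $\alpha$, since
$$d(\beta,g\beta)=d(\beta,\alpha)+d(\alpha,g\alpha)+d(g\alpha,g\beta)=d(\alpha,g\alpha).$$
Consequently
$$\psi(gh)=d(\alpha,h\alpha)+d(h\alpha,gh\alpha)=\psi(h)+\psi(g).$$

To see that $\psi$ is onto, fix a point $o$ and define a homomorphism $\tau:C_0\to Q$ by $\tau(u)=d(o,(u,a))$. If $((u,ga),(v,ha))$ lifts an edge $e$, then
$$e=d(o,(v,ha))-d(o,(u,ga))=\tau(\partial e)+\psi(h)-\psi(g).$$
By linearity, $c-\tau(\partial c)\in\psi(G)$ for every $c\in Q$. In particular $c\in\psi(G)$ when $\partial c=0$.

### Step 4. The kernel

The map $\psi$ kills $G'$ because its target is abelian. It kills $G_a$ because $d(\alpha,\alpha)=0$. So $K\le\ker\psi$.

For the converse, label an edge $e$ with lift $(\alpha,\beta)$ by
$$\lambda(e)=\ell(\beta)-\ell(\alpha)\in G/K.$$
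By (1), this does not depend on the lift. Extend $\lambda$ linearly. If $(\alpha,\beta,\gamma)$ lifts a 2-simplex $f$, then
$$\lambda(\partial f)=(\ell(\gamma)-\ell(\beta))-(\ell(\gamma)-\ell(\alpha))+(\ell(\beta)-\ell(\alpha))=0.$$
Thus $\lambda$ is defined on $Q$. The definition of $d$ gives $\lambda(d(\alpha,\beta))=\ell(\beta)-\ell(\alpha)$ for all points, so
$$\lambda(\psi(g))=\ell(g\alpha)-\ell(\alpha)=\pi(g).$$
Hence $\ker\psi\le K$. This proves **(a)**, and shows that $\lambda$ restricts to an isomorphism $H_1^*(p)\to G/K$.

### Proof of (b)

By (1), the difference $\ell(y)-\ell(x)$ equals $\pi(g)$ for any $g$ with $gx=y$. It depends only on $\operatorname{tp}(xy/B)$, and not on $a$. Suppose we replace each enumeration $\bar u$ by another, $\bar u'$, and put $\kappa(u)=\ell(\bar u')-\ell(\bar u)$. Elementary maps over $B$ preserve this difference, so $\lambda$ changes to $\lambda+\kappa\circ\partial$. Its restriction to $H_1^*(p)$ is unchanged. Since $\lambda\psi=\pi$, the map $\psi$ depends on no choices.

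A *1-shell* is a chain $e_{01}+e_{12}-e_{02}$, where $e_{jk}$ is an edge from $u_j$ to $u_k$. In our language, it has *endpoint pair* $(x,y)$ [DKL, Definition 2.1] if, for some enumerations of its vertices, the edges $e_{01},e_{12},e_{02}$ have lifts
$$(\alpha,\beta),\quad(\beta,\gamma),\quad(\alpha',\gamma),\qquad\text{where }\alpha=(u_0,x),\ \alpha'=(u_0,y).$$
Its class is then $d(\alpha,\beta)+d(\beta,\gamma)-d(\alpha',\gamma)=d(\alpha,\alpha')$. This equals $\psi(g)$ when $y=gx$.

### Proof of (c)

We use the usual coheir argument, as in [KKL]. Suppose $x,y\in X$ have the same type over a small model $M\supseteq B$. The partial type
$$\bar p(z)\cup\{\varphi(x,z)\leftrightarrow\varphi(y,z):\ \varphi\text{ a formula over }B\}$$
is finitely satisfiable in $M$. A realisation $z$ satisfies $xz\equiv_B yz$. Thus
$$x\equiv_M y\ \Longrightarrow\ y\in G_zx\text{ for some }z\in X.\tag{4}$$
Since $G_z\le K$, we get $\ell(x)=\ell(y)$.

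Lascar equivalence over $B$ is the transitive closure of having the same type over some such model. So $gx\equiv^L_Bx$ implies $\pi(g)=\ell(gx)-\ell(x)=0$.

The Lascar group and its relativised versions are quotients of $\operatorname{Aut}(\mathcal M/B)$ or of $G$ by subgroups that preserve the Lascar type of every element of $X$. Hence $\psi$ induces an epimorphism from each of them. $\blacksquare$

## 4. Consequences

We now write $H_1(p)$ for $H_1^*(p)$. The following statements are also from [DKL]. Let $L$ be the normal subgroup of those $g\in G$ with $gx\equiv^L_Bx$ for all $x\in X$, so that $G/L$ is the group $\operatorname{Gal}_L^{\mathrm{fix},1}(\bar p)$ of [DKL].

**Corollary 1.** *The type $\bar p$ is a Lascar type if and only if $H_1(p)=0$ and $G/L$ is abelian. If $\bar p$ is the type of a model, then $H_1(p)$ is the abelianisation of $\operatorname{Gal}_L(T,B)$.*

*Proof.* If $\bar p$ is a Lascar type, then $L=K=G$. Conversely, if $G=G'G_a$ and $G'\le L$, then $L$ is transitive on $X$.

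Let $\widetilde G=\operatorname{Aut}(\mathcal M/B)$. By (a), the kernel of $\widetilde G\to H_1(p)$ is $\widetilde G'\widetilde G_a$. By (c), it contains $\operatorname{Autf}_B(\mathcal M)$. If $a$ enumerates a model, then $\widetilde G_a\le\operatorname{Autf}_B(\mathcal M)$, so the kernel equals $\widetilde G'\operatorname{Autf}_B(\mathcal M)$. $\square$

**Corollary 2.** *Either $H_1(p)=0$ or $|H_1(p)|\ge2^{\aleph_0}$.*

In [DKL] this is deduced from a theorem of Newelski [N] and a separate treatment of type-definable equivalence relations. We give one direct argument, using the metric of [DKL]. Applying topological dynamics to such dichotomies is a known technique; see [KPR].

*Proof.* Join $x,y\in X$ if some commutator of $G$ sends $x$ to $y$. This says that $ghx=hgy$ for some $g,h\in G$. Equivalently, there are $x',y',z\in X$ with $xy'\equiv_Bx'z$ and $yx'\equiv_By'z$.

Let $\rho$ be the distance in this graph. It is $G$-invariant, and each relation $\rho(x,y)\le n$ is type-definable over $B$. The components are the $G'$-orbits, and by (a) there are $|H_1(p)|$ of them.

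If $g$ fixes $z=hx$, then $gx=gh^{-1}g^{-1}hx$. So by (4), elements of $X$ with the same type over a model containing $B$ are at distance at most 1. We can therefore choose a small subgroup $\Gamma\le\operatorname{Aut}(\mathcal M/B)$ such that every element of $X$ is within distance 1 of $\Gamma a$.

Choose a small $\Gamma$-invariant model $N\supseteq B$. By Zorn's lemma and compactness, there is a minimal nonempty $\Gamma$-invariant set $Z\subseteq X$ that is type-definable over $N$. A *piece* is a nonempty intersection of $Z$ with an $N$-definable set. Call a subset of $X$ *thin* if finitely many balls of finite radius cover it.

*Case 1: no piece is thin.* We construct pieces $U_\eta$, for $\eta\in2^{<\omega}$, decreasing along branches, such that distinct pieces at level $n$ are at distance greater than $n$. Start with $U_\emptyset=Z$.

Given level $n-1$, successively choose $z_\eta\in U_{\eta|(n-1)}$, for $\eta\in2^n$, at pairwise distances greater than $n+2$. This is possible because no piece is thin. The realisation sets of the types $\operatorname{tp}(z_\eta/N)$ are then at pairwise distances greater than $n$. By compactness, the same holds for some pieces $U_\eta\subseteq U_{\eta|(n-1)}$ containing them.

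Choose one element in the intersection along each branch. These elements are at pairwise infinite distance, so there are at least $2^{\aleph_0}$ components.

*Case 2: some piece is thin.* By minimality its $\Gamma$-translates cover $Z$, and by compactness finitely many suffice. So $Z$ is thin. Some element of $\Gamma a$ is within distance 1 of $Z$, and by invariance all are. Hence every element of $X$ is within distance 2 of $Z$, and $X$ is thin.

There are therefore finitely many components, each of finite diameter. So the relation $E$ of lying in the same component is type-definable over $B$. Its complement in $X^2$ is invariant and is a finite union of products of classes, so it too is type-definable over $B$. By compactness, $E$ is the restriction of a $B$-definable equivalence relation with finitely many classes on a $B$-definable set containing $X$. These classes are definable over $\operatorname{acl}(B)=B$, so $X$ lies in one of them. Thus $H_1(p)=0$. $\square$
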